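\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[title]{appendix}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\title{Existence of Markov Equilibria\\ in Reputation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Models of reputation are often solved by assuming that behavior depends on the past only through the public belief about a player's type. We ask whether such a Markov equilibrium exists in the standard discrete-time model, with imperfect public monitoring, one commitment type, and short-run opponents. The answer depends on the signals. With two signals, a $2\times2$ product-choice game has no Markov equilibrium for an interval of priors, even with public randomization. With Gaussian or other diffuse signals, every finite stage game has a Markov equilibrium, at every discount factor and almost every prior. This requires no public randomization and no assumption on payoffs, and the null set of exceptional priors cannot be removed. The result extends to types that change over time.
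\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

\begin{center}
\begin{minipage}{0.85\textwidth}\small
{\centering\textsc{Restaurant A}\par}
It opened to glowing reviews and has since had several poor ones. Diners put the chance that the chef is a perfectionist at one in four.

\bigskip
{\centering\textsc{Restaurant B}\par}
It opened to poor reviews and has since had several glowing ones. Diners put the chance that the chef is a perfectionist at one in four.
\end{minipage}
\end{center}

\medskip

The two restaurants have different records and the same reputation. If nothing else distinguishes them, it is natural to expect the same effort from their chefs and the same response from their customers. This is the restriction to Markov equilibrium. It is what allows an economist to speak of the value of a reputation, and it is used in work on financial gurus, firms, and governments \citep{BL92,MS01,Phelan06}. Those papers find Markov equilibria by exploiting the structure of a particular game. To our knowledge, it has remained open whether one exists in the general model of \citet{FL92} and \citet{CMS04}, even with a single commitment type. This paper answers that question for a single commitment type.

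There are two obstacles. The first is that the game played within a period can have several equilibria. The value of reputation may then jump as the belief changes, and it has to be sought among all bounded measurable functions. Fixed point theorems on that space call for convexity, which is usually obtained by adding a public lottery. The second obstacle is specific to reputation. How far the belief moves depends on what the long-run player is \emph{expected} to do. If he is expected to imitate the commitment type exactly, it does not move at all. If he is expected to imitate it almost exactly, it moves very little, but this may be enough to cross a jump in the value.

We first show that existence can fail. Theorem~\ref{thm:product} gives a product-choice game with two actions for each player and two signals that has no Markov equilibrium at any prior between $1/5$ and $1/4$. Incentives push the belief exactly onto a jump of the value function. They do so from two different beliefs, which need two different values at the jump. Theorem~\ref{thm:atoms} shows that the cause is general. When the long-run player has two actions, any informative atom in the distribution of the likelihood ratio produces such a failure for some payoffs.

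Our main result, Theorem~\ref{thm:existence}, is that Markov equilibria exist when signals are diffuse, as they are under Gaussian noise. It holds for every finite stage game, every pure or mixed commitment action, and every discount factor, at almost every prior. Reputation need not be valuable, the one-period equilibrium need not be unique, and the signals need not identify actions. The qualification on the prior is necessary (Proposition~\ref{prop:prior}). We then compare monitoring structures (Proposition~\ref{prop:compare}) and allow for changing types and market prices (Proposition~\ref{prop:general}).

\subsection{Related literature}

\paragraph{Markov equilibria in reputation games.} \citet{FL92} bound a patient player's payoff in all Nash equilibria, and \citet{CMS04} describe long-run beliefs in all of them. Neither result needs a Markov equilibrium to exist. \citet{BL92}, \citet{MS01}, \citet{BarIsaac03}, and \citet{Phelan06} construct Markov equilibria in specific discrete-time games. The closest general result is in continuous time. \citet{FS11} give conditions on payoffs and Brownian monitoring under which the equilibrium is unique and Markov, and they characterize it by a differential equation. Our theorem is for discrete time and places no condition on payoffs, but it gives existence only. \citet{DM17} discuss the same existence difficulty in models of electoral accountability. Those models have several strategic types, which we do not cover.

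\paragraph{Stationary equilibria and connected sets of fixed points.} For stochastic games on a continuum of states, general existence theorems rely on public randomization \citep{NR92} or on a component of the state that can play its role \citep{Duggan12,HS17}. Without it, stationary equilibria may fail to exist even when transitions have densities \citep{Levy13,LM15}. In our model the state is the belief alone, its law of motion depends on conjectured play, and that law can be a point mass. We use the weak-star space of value functions of \citet{NR92}, and obtain convexity from connectedness. That some connected set of fixed points survives perturbation goes back to \citet{Kinoshita52}. \citet{BLMP19} show that a connected set of fixed points can be computed from successive approximations to the map, and our bisection is a version of their idea. \citet{FP23} also use connected pieces of a correspondence to study fixed points among measurable selections, and \citet{Fry83} uses an atomless measure as a substitute for convexity.

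\section{Setup}\label{sec:model}

A long-run player (he) meets a new short-run player (she) in each period $0,1,2,\dots$. They simultaneously choose actions from finite sets $A$ and $B$. With prior probability $p_0\in(0,1)$ he is a commitment type, denoted $c$, who plays a fixed $\alpha^*\in\Delta(A)$ in every period. Otherwise he is a normal type, denoted $n$, with stage payoff $u(a,b)$ and discount factor $\delta\in(0,1)$. Her payoff is $w(a,b,\omega)$, where $\omega\in\{c,n\}$. In most applications $w$ does not depend on $\omega$. Dependence on $\omega$ describes a voter or an employer who cares about the type itself.

\paragraph{Signals and beliefs.} After the actions $(a,b)$, a public signal $y\in Y$ is drawn with density $f_{ab}(y)>0$ with respect to a $\sigma$-finite measure $\nu$. Short-run players observe only past signals. Payoffs and densities extend to mixed actions by taking expectations. Write $\Sigma=\Delta(A)\times\Delta(B)$. If the probability of the commitment type is $p$, and the normal type and the short-run player are expected to play $\sigma=(\alpha,\beta)\in\Sigma$, the next belief is
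\[
\varphi(p,\sigma,y)=\frac{p f_{\alpha^*\beta}(y)}{p f_{\alpha^*\beta}(y)+(1-p)f_{\alpha\beta}(y)}.
\]
Given a value function $V$, the payoffs from the actions $a$ and $b$ are
\begin{align}
U_a(p,V,\sigma)&=(1-\delta)u(a,\beta)+\delta\int V(\varphi(p,\sigma,y))f_{a\beta}(y)\,\nu(dy),\label{eq:U}\\
W_b(p,\sigma)&=p\,w(\alpha^*,b,c)+(1-p)\,w(\alpha,b,n).\notag
\end{align}
We call $\sigma$ a \emph{one-period equilibrium} at $(p,V)$ if $\alpha$ is supported on maximizers of $U_a(p,V,\sigma)$ and $\beta$ on maximizers of $W_b(p,\sigma)$.

\begin{definition}\label{def:markov}
A \textbf{Markov equilibrium} at the prior $p_0$ consists of a Borel set $S\subset(0,1)$ containing $p_0$, a Borel map $\sigma:S\to\Sigma$, and a bounded Borel function $V:S\to\R$ such that, for every $p\in S$,
\begin{enumerate}[(i)]
\item $\varphi(p,\sigma(p),y)\in S$ for $\nu$-almost every $y$;
\item $\sigma(p)$ is a one-period equilibrium at $(p,V)$;
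\item $V(p)=\max_a U_a(p,V,\sigma(p))$.
\end{enumerate}
\end{definition}

By (i), the belief stays in $S$ almost surely, whatever actions are taken. Condition (iii) is the normal type's Bellman equation, so he cannot gain from any history-dependent deviation. Nothing is required at beliefs outside $S$, which makes our nonexistence results stronger.

\subsection{The one-period problem}\label{sec:oneperiod}

A profile $\sigma=(\alpha,\beta)$ is \emph{pooling} if $f_{\alpha\beta}=f_{\alpha^*\beta}$ holds $\nu$-almost everywhere. Under a pooling profile the belief does not move, so the continuation value gives no incentive. Near such a profile it may give a strong one.

To see this, consider a \emph{binary-action game}: $A=\{H,L\}$, the commitment type plays $H$, and the signal density, $f_H$ or $f_L$, depends only on the long-run player's action. Let $\Lambda=f_L/f_H$, let $x$ be the conjectured probability that the normal type plays $L$, and index beliefs by the odds $r=(1-p)/p$. With $\E$ denoting expectation under $f_H$, the next odds and the gain from $H$ are
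\begin{equation}\label{eq:binary}
\begin{aligned}
r'&=r\,[1+x(\Lambda-1)],\\
U_H-U_L&=\delta\underbrace{\E[(1-\Lambda)V(r')]}_{\text{reputational return}}-(1-\delta)\underbrace{[u(L,\beta)-u(H,\beta)]}_{\text{cost of }H}.
\end{aligned}
\end{equation}
If $V$ jumps at $r$, the reputational return does not vanish as $x\downarrow0$, although it is zero at $x=0$. This can leave the period without an equilibrium, however smooth the signals are.

\begin{proposition}\label{prop:prior}
Fix any binary-action signal structure with $\Pr(\Lambda\ne1)>0$. There are payoffs and a discount factor for which no Markov equilibrium exists at the prior $1/2$.
\end{proposition}

A theorem that covers all payoffs must therefore exclude some priors. The question is whether it is enough to exclude a set of measure zero.

\section{Discrete Signals}\label{sec:discrete}

With discrete signals it is not. Consider a firm that chooses high or low effort and a customer who buys a premium product $h$ or a basic product $l$:
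\[
\begin{array}{c|cc}
 & h & l\\ \hline
H & \tfrac12,\ 1 & -\gamma,\ 0\\[2pt]
L & 1,\ -1 & 0,\ 0
\end{array}
\qquad\qquad \gamma=\frac{7\delta}{32(1-\delta)}.
\]
Low effort is dominant in the stage game, and the firm would gain from a commitment to high effort. The customer does not care about the firm's type. The commitment type plays $H$. The signal is good with probability $1/2$ after $H$ and $1/16$ after $L$, and is bad otherwise.

\begin{theorem}\label{thm:product}
If $\delta<1/64$, this game has no Markov equilibrium at any prior in $[1/5,1/4]$. For every $\delta\in(0,1)$, the same is true of a product-choice game with three signals. Both statements remain true if strategies may also depend on a public lottery drawn independently at the start of each period.
\end{theorem}

The value of reputation jumps at $p=1/2$, above which customers buy the premium product. Start from a belief from which a good signal could cross the jump. If the firm is expected to work rarely, a good signal does cross it, and the firm strictly prefers to work. If the firm is expected to work often, a good signal falls short, and the firm strictly prefers to shirk. So it must work just often enough that a good signal leads exactly to $1/2$, and the value there must make it indifferent. After one bad signal the same reasoning applies again. But now a further bad signal would leave the firm worse off than before, so indifference requires a different value at $1/2$. A history-dependent equilibrium could assign two values to that belief. A Markov equilibrium cannot.

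What matters in this argument is that the belief can land on a chosen point with positive probability.

\begin{theorem}\label{thm:atoms}
Fix any binary-action signal structure in which $\Pr(\Lambda=\lambda)>0$ for some $\lambda\neq1$. There are payoffs and a discount factor for which no Markov equilibrium exists at any prior in a nonempty open interval.
\end{theorem}

The payoffs used for Proposition~\ref{prop:prior} and Theorem~\ref{thm:atoms}, unlike those of Theorem~\ref{thm:product}, let the short-run player care about the type.

\section{Diffuse Signals}\label{sec:diffuse}

We now return to arbitrary finite stage games, and consider signals that spread the next belief out whenever they move it.

\begin{definition}\label{def:diffuse}
Signals are \textbf{diffuse} if $Y$ is an open subset of $\R^d$, $\nu$ is absolutely continuous with respect to Lebesgue measure, the densities $f_{ab}$ are continuously differentiable, and the following holds. For every linear combination $h$ and every convex combination $f$ of the densities, either $h/f$ is constant $\nu$-almost everywhere, or $\nabla(h/f)\ne0$ $\nu$-almost everywhere.
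\end{definition}

Positive real-analytic densities on a connected open set are diffuse, because the gradient of a nonconstant analytic function vanishes only on a null set. This includes nondegenerate Gaussian signals whose means and covariances depend on the actions in any way, and finite mixtures of them.

\begin{theorem}\label{thm:existence}
Suppose signals are diffuse. For all payoffs $u$ and $w$, every commitment action $\alpha^*$, and every $\delta\in(0,1)$, there is a triple $(S,\sigma,V)$ satisfying Definition~\ref{def:markov}(i)--(iii) in which $S$ has Lebesgue measure one. In particular, a Markov equilibrium exists at almost every prior.
\end{theorem}

\paragraph{Avoiding the pooling profiles.} At some beliefs, a pooling profile may be an equilibrium of the static game. There we prescribe it. At the other beliefs, we use the fact that any bounded measurable function is continuous on average at almost every point. At such a belief, the reputational return does vanish as play approaches pooling. The one-period problem is then continuous, and its equilibria lie a positive distance from the pooling profiles. Away from those profiles the next belief has a density, and incentives respond continuously to weak changes in the value function.

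\paragraph{Selecting an interval of values.} The normal type's one-period equilibrium payoffs need not form a convex set. But they are real numbers, so every connected subset is convex. We find one by bisection. Whenever a rational number separates the equilibrium payoffs, we keep a side on which the equilibria have nonzero fixed point index, and so cannot be perturbed away. What remains is an interval, possibly a single point, that consists entirely of equilibrium payoffs. Averaging within that interval introduces no lottery, since every average is itself the payoff of an equilibrium.

A rule of this kind must sometimes switch from one branch of equilibria to another as the value function changes. We make the bisection read the value function through a sequence of grids, and we shift the grids by the belief $p$. Any given value function then lies on a grid line for only countably many beliefs. The switches occur on a null set, and a convex fixed point theorem applies.

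\section{Comparisons and Extensions}\label{sec:extensions}

\subsection{Varying the monitoring structure}

For binary-action games, the conditions in the last two sections can be compared through a single distribution, that of the likelihood ratio.

\begin{proposition}\label{prop:compare}
A Markov equilibrium exists at almost every prior, for all payoffs and discount factors, in each of the following cases:
\begin{enumerate}[(i)]
\item the game is a binary-action game and $\Lambda$ has a density;
\item the public signal is $y+\varepsilon\xi$, where $y$ takes finitely many real values, $\xi$ is an independent standard normal variable, and $\varepsilon>0$.
\end{enumerate}
\end{proposition}

Part (i) is the counterpart of Theorem~\ref{thm:atoms}: a density for the likelihood ratio guarantees existence, and an informative atom removes the guarantee. Part (ii) shows that any amount of Gaussian measurement error restores existence in the game of Theorem~\ref{thm:product}. A public lottery does not, because it leaves the belief on the jump.

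\subsection{Changing types and market prices}

Applications often add two features \citep{MS01}. First, the long-run player may be replaced, unobserved, between periods. The next belief is then $T(\varphi(p,\sigma,y))$, where
\begin{equation}\label{eq:T}
T(p)=\eta+\kappa p,\qquad \eta\ge0,\quad\kappa>0,\quad\eta+\kappa\le1,
\end{equation}
and $\delta$ includes his survival probability. Second, he may be paid a price that depends on what he is expected to do. Both features can be accommodated.

\begin{proposition}\label{prop:general}
Theorem~\ref{thm:existence} remains true if $\varphi$ is replaced by $T\circ\varphi$, and if $u(a,\beta)$ and $W_b(p,\sigma)$ are replaced by any bounded continuous functions $u_a(p,\sigma)$ and $W_b(p,\sigma)$ on $(0,1)\times\Sigma$.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

Whether reputation can serve as the only state variable depends on how performance is measured. Under good-or-bad signals, the Markov restriction can eliminate every equilibrium of a simple product-choice game. Under Gaussian or other diffuse signals, it leaves an equilibrium in every finite game, at almost every prior.

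Three cases lie outside these results. With several strategic types, the value is a vector, and a connected set of values need not be convex. With several commitment types, the next belief can be confined to a lower-dimensional set even when it moves. Finally, we have not treated likelihood ratios whose distribution is continuous but has no density.

\newpage
\begin{appendices}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Proofs for Section~\ref{sec:model}}

In this appendix and the next, beliefs are indexed by the odds $r$. All the games considered satisfy $u(H,b)\le u(L,b)$ and $0\le u(L,b)\le1$. In any Markov equilibrium, the Bellman equation then gives $\inf V\ge\delta\inf V$ and $\sup V\le1-\delta+\delta\sup V$. Hence, on $S$,
\begin{equation}\label{eq:bounds}
0\le V\le1,\qquad (1-\delta)u(L,\beta(r))\le V(r)\le(1-\delta)u(L,\beta(r))+\delta.
\end{equation}
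We also use $\E[\Lambda]=1$ and $\E|1-\Lambda|\le2$.

\begin{proof}[Proof of Proposition~\ref{prop:prior}]
Let $\tau=\E[(1-\Lambda)^+]>0$ and take $\delta<\tau/4$. Let $B=\{0,1\}$. Action $0$ pays the short-run player zero. Action $1$ pays her $1$ against the commitment type and $-1$ against the normal type. Set
\[
u(a,b)=b-\frac{\delta}{1-\delta}\,\frac{\tau}{2}\,\one\{a=H\}.
\]
Suppose there is a Markov equilibrium at the prior $r=1$. She plays $1$ when $r<1$ and $0$ when $r>1$, so \eqref{eq:bounds} gives $|V(r)-\one\{r<1\}|\le\delta$ for $r\ne1$. If $x>0$ at $r=1$, then $r'-1$ has the sign of $\Lambda-1$, and the reputational return in \eqref{eq:binary} is at least $\tau-2\delta>\tau/2$. Thus $H$ is strictly optimal, contradicting $x>0$. If $x=0$, the return is zero and $L$ is strictly optimal, contradicting $x=0$.
\end{proof}

\section{Proofs for Section~\ref{sec:discrete}}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
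Let $\delta<1/64$, and suppose there is a Markov equilibrium at a prior in $[1/5,1/4]$, that is, at odds $r_0\in[3,4]$. Write $\beta$ for the probability of $h$. The odds after a good and a bad signal are
\[
r^g=r(1-7x/8),\qquad r^b=r(1+7x/8).
\]
The customer expects $L$ with probability $xr/(1+r)$. She plays $l$ if this exceeds $1/2$ and $h$ if it is below $1/2$. The firm's gain from $H$ is
\begin{equation}\label{eq:gain}
U_H-U_L=\frac{7\delta}{16}\bigl[V(r^g)-V(r^b)\bigr]-(1-\delta)\Bigl[(1-\beta)\gamma+\frac\beta2\Bigr].
\end{equation}
Since $\gamma<1/2$, the gain is negative whenever $V(r^g)-V(r^b)<1/2$. When $\beta=0$, it has the sign of $V(r^g)-V(r^b)-1/2$.

\paragraph{Step 1: The value jumps at $r=1$.} If $r<1$, then $\beta=1$. Suppose $r>1$. If $x=1$, then $\beta=0$. If $x<1$, then \eqref{eq:gain} is nonnegative, which implies $(1-\delta)\beta\le\delta$. By \eqref{eq:bounds},
\begin{equation}\label{eq:jump}
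V(r)\ge1-\delta\quad\text{if }r<1,\qquad 0\le V(r)\le2\delta\quad\text{if }r>1.
\end{equation}

\paragraph{Step 2: A good signal must lead to the jump.} Let $r\in S\cap[3,8)$ and $x^*=\frac87(1-1/r)\in(0,1)$. Then $r^g=1$ exactly when $x=x^*$. If $x\ge x^*$, then
\[
\frac{xr}{1+r}\ge\frac87\cdot\frac{r-1}{r+1}\ge\frac47,
\]
so $\beta=0$. If $x>x^*$, then $r^g<1<r^b$, and \eqref{eq:jump} gives $V(r^g)-V(r^b)\ge1-3\delta>1/2$. This forces $x=0$, a contradiction. If $x<x^*$, both successors exceed $1$, and $V(r^g)-V(r^b)\le2\delta<1/2$. This forces $x=1$, again a contradiction. Hence $x=x^*$, $\beta=0$, $r^b=2r-1$, and the firm is indifferent. Evaluating its payoff at $L$,
\begin{equation}\label{eq:indiff}
V(1)-V(2r-1)=\frac12,\qquad V(r)=\delta\Bigl[V(2r-1)+\frac1{32}\Bigr].
\end{equation}

\paragraph{Step 3: Two beliefs need different values at the jump.} Bad signals lead from $r_0$ to $r_1=2r_0-1\in[5,7]$, and then to $r_2=2r_1-1\ge9$. The first equation in \eqref{eq:indiff}, applied at $r_0$ and at $r_1$, gives $V(r_1)=V(r_2)$. The second gives $V(r_1)\ge\delta/32$. At $r_2$, both successors are at least $r_2/8>1$. So $x=1$ and $\beta=0$ there, and $V(r_2)\le2\delta^2$ by \eqref{eq:jump}. Thus $\delta/32\le2\delta^2$, contradicting $\delta<1/64$.

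\paragraph{Step 4: Public lotteries and other discount factors.} With a public lottery, let $V$ denote the value before the draw. The bounds on $\beta$ and the determination of $x$ above hold for almost every draw. So \eqref{eq:jump} and \eqref{eq:indiff} hold after averaging, and Step 3 is unchanged.

Now let $\delta\in(0,1)$ be arbitrary. Draw the signal above with probability $\varepsilon$, and otherwise send a third signal. The third signal leaves the belief unchanged and adds $\delta(1-\varepsilon)V(r)$ to the payoff of both actions. Moving this term to the left of the Bellman equation gives the equilibrium conditions of the two-signal game with discount factor $\delta'=\delta\varepsilon/(1-\delta+\delta\varepsilon)$. Choose $\varepsilon$ so that $\delta'<1/64$, and define $\gamma$ using $\delta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}]
Let $s\in\{-1,1\}$ be the sign of $\lambda-1$, and set
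\[
Z=s(\Lambda-1),\qquad z=|\lambda-1|,\qquad I=\E[Z\one\{Z>z\}],\qquad J=z\Pr(Z=z)>0.
\]
Index beliefs by $t=s(1/r-1)$, which is strictly monotone in $p$ and is zero at $p=1/2$. By \eqref{eq:binary}, the next index is
\begin{equation}\label{eq:tprime}
t'=\frac{t-xZ}{1+sxZ},
\end{equation}
and the denominator is positive.

Since $\E[Z]=0$ and $J>0$, there are $0<m<M$ with $\Pr(-M\le Z\le-m)>0$. If $x=t/z$, then $t'/t\to1-Z/z$ as $t\downarrow0$, uniformly on this event. We can therefore fix $\hat t\in(0,z)$ so small that
\begin{equation}\label{eq:reach}
\frac{\hat t}{1+m/(2z)}<t<\hat t\ \text{ and }\ x=t/z\quad\Longrightarrow\quad\Pr(\hat t<t'<z)>0.
\end{equation}

Let $\hat p$ be the belief with index $\hat t$. Give the short-run player three actions $b_0,b_1,b_2$, with expected payoffs $0$, $s(p-\frac12)$, and $s(p-\frac12)+s(p-\hat p)$. These are affine in $p$, so they arise from payoffs that depend only on her action and the type. She plays $b_0$ if $t<0$, $b_1$ if $0<t<\hat t$, and $b_2$ if $t>\hat t$. At $\hat t$ she plays $b_1$ or $b_2$. Take $\delta<J/12$ and set
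\[
u(a,b_i)=\pi_i-\frac{\delta}{1-\delta}\,k_i\,\one\{a=H\},\qquad k_i=I+\frac{iJ}{3},
\]
where $\pi_0=\one\{s=-1\}$ and $\pi_1=\pi_2=1-\pi_0$.

Consider a Markov equilibrium. Let $\widetilde V=V$ if $s=-1$ and $\widetilde V=1-V$ if $s=1$. By \eqref{eq:bounds}, $0\le\widetilde V\le1$ and $|\widetilde V(t)-\one\{t<0\}|\le\delta$ for $t\ne0$. The reputational return is $G=\E[Z\widetilde V(t')]$. For $t>0$, \eqref{eq:tprime} gives
\begin{equation}\label{eq:G}
\Bigl|G-\E[Z\one\{xZ>t\}]-\widetilde V(0)\,\E[Z\one\{xZ=t\}]\Bigr|\le2\delta,
\end{equation}
where the last term on the left is omitted if its event is null.

Take a belief in $S$ with $0<t<z$ and $t\ne\hat t$. The short-run player uses $b_i$ for some $i\in\{1,2\}$, and $U_H-U_L=\delta(G-k_i)$. If $xz<t$, then $G\le I+2\delta<k_i$. So $x=1$, contradicting $t<z$. If $xz>t$, then $G\ge I+J-2\delta>k_i$. So $x=0$, contradicting $t>0$. Hence $x=t/z\in(0,1)$ and $G=k_i$, and \eqref{eq:G} gives
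\[
\bigl|\widetilde V(0)-i/3\bigr|\le2\delta/J<1/6.
\]
If the prior lies in the interval in \eqref{eq:reach}, this inequality holds for $i=1$. By \eqref{eq:reach}, $S$ also contains a belief with index in $(\hat t,z)$, so it holds for $i=2$. The two inequalities are incompatible.
\end{proof}

\section{Proof of Theorem~\ref{thm:existence}}\label{app:existence}

We work in the setting of Proposition~\ref{prop:general}, which contains that of Theorem~\ref{thm:existence}. After a positive affine change of payoffs, $0\le u_a\le1$, and
\[
U_a(p,v,\sigma)=(1-\delta)u_a(p,\sigma)+\delta\int v\bigl(T(\varphi(p,\sigma,y))\bigr)f_{a\beta}(y)\,\nu(dy).
\]
Let $K=\{v\in L^\infty(0,1):0\le v\le1\}$, with the weak-star topology. It is convex, compact, and metrizable. Let $\Sigma^*$ be the set of pooling profiles, which is closed and nonempty, and let
\[
\Sigma^\circ=\Sigma\setminus\Sigma^*,\qquad O_n=\{\sigma\in\Sigma:\dist(\sigma,\Sigma^*)>1/n\}.
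\]
Open sets and boundaries are relative to $\Sigma$. Note that $\overline O_n\subset\Sigma^\circ$.

We use three standard results.
\begin{enumerate}[(a)]
\item \emph{Fixed point index} \citep{GD03}. For an open $O\subset\Sigma$ and a continuous $F:\overline O\to\Sigma$ with no fixed point on $\partial O$, there is an integer $\ind(F,O)$ with the following properties. It equals one if $O=\Sigma$, and zero if $F$ has no fixed point. It is unchanged by small uniform perturbations of $F$. If the fixed points lie in disjoint open sets $O',O''\subset O$, possibly empty, it equals $\ind(F,O')+\ind(F,O'')$.
\item \emph{Fan--Glicksberg theorem} \citep{Glicksberg52}. A correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if it has a closed graph and nonempty convex values.
\item \emph{Arsenin--Kunugui theorem} \citep[Theorem~18.18]{Kechris95}. A Borel subset of a product of Polish spaces with $\sigma$-compact sections has a Borel projection and a Borel selection.
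\end{enumerate}

\paragraph{Step 1: Continuity of incentives.} The first lemma is a standard fact about images of measures. We include its proof for completeness.

\begin{lemma}\label{lem:image}
Let $\psi_n,\psi:Y\to\R$ be continuously differentiable, with $\psi_n\to\psi$ and $\nabla\psi_n\to\nabla\psi$ locally uniformly, and with $\nabla\psi\ne0$ $\nu$-almost everywhere. Let $\mu_n,\mu\ll\nu$ be probability measures with $\mu_n\to\mu$ in total variation. Then $\mu\circ\psi^{-1}$ has a Lebesgue density, and $\mu_n\circ\psi_n^{-1}\to\mu\circ\psi^{-1}$ in total variation.
\end{lemma}

\begin{proof}
Taking images does not increase total variation distance. So we may assume $\mu_n=\mu$, and it suffices to prove both claims for measures that approximate $\mu$. The open set $\{\nabla\psi\ne0\}$ carries $\mu$. The Lebesgue density of $\mu$ is therefore an $L^1$ limit of finite sums of nonnegative continuous functions $m$ of the following kind: $m$ has compact support in a bounded open box, the closure of the box lies in $Y$, and one partial derivative of $\psi$, say $\partial_1\psi$, does not vanish on that closure. It suffices to treat one such $m$.

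For large $n$, $\partial_1\psi_n$ does not vanish on the closed box either. Fix $y_2,\dots,y_d$. As a function of $y_1$, $\psi_n$ is strictly monotone, and the image of $m\,dy_1$ has density $(m/|\partial_1\psi_n|)\circ\psi_n^{-1}$, extended by zero. These densities converge almost everywhere to the corresponding density for $\psi$, and all have the same integral. By Scheff\'e's lemma they converge in $L^1$. Integrating over $y_2,\dots,y_d$ and using dominated convergence proves both claims.
\end{proof}

\begin{lemma}\label{lem:continuity}
\begin{enumerate}[(i)]
\item If $\sigma\in\Sigma^\circ$, the next belief has a Lebesgue density under every action. Each $U_a$ is well defined and jointly continuous on $(0,1)\times K\times\Sigma^\circ$.
\item If $v:(0,1)\to[0,1]$ is Borel and $T(p)$ is a Lebesgue point of $v$, then each $U_a(p,v,\cdot)$ is continuous on all of $\Sigma$.
\end{enumerate}
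\end{lemma}

\begin{proof}
\emph{Part (i).} If $f_{\alpha\beta}/f_{\alpha^*\beta}$ were constant almost everywhere, the constant would be one and $\sigma$ would be pooling. So the gradient of this ratio is nonzero $\nu$-almost everywhere. The next belief is a smooth function of the ratio with nonzero derivative. It and its gradient in $y$ are continuous in $(p,\sigma,y)$. By Lemma~\ref{lem:image}, its law under $f_{a\beta}\,d\nu$ has a density $\rho_{p,\sigma}$ that is continuous in $(p,\sigma)$ in the $L^1$ norm. Finally, $\int v_n\rho_n\to\int v\rho$ whenever $v_n\to v$ in $K$ and $\rho_n\to\rho$ in $L^1$.

\emph{Part (ii).} On $\Sigma^*$, the integral in $U_a$ equals $v(T(p))$. By part (i), it suffices to show that it tends to $v(T(p))$ along a subsequence of any sequence $\sigma_n\in\Sigma^\circ$ with $\sigma_n\to\sigma\in\Sigma^*$. Write
\[
f_{\alpha_n\beta_n}-f_{\alpha^*\beta_n}=\varepsilon_nh_n,\qquad \|h_n\|_{L^1(\nu)}=1,\qquad 0<\varepsilon_n\to0.
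\]
Choose among the $f_{ab}$ a basis of their span in $L^1(\nu)$, and represent each $h_n$ in this basis. Along a subsequence the coefficients converge. Thus $h_n\to h$ in $L^1(\nu)$, and also locally uniformly together with gradients. Since $\|h\|_{L^1(\nu)}=1$ and $\int h\,d\nu=0$, the ratio $h/f_{\alpha^*\beta}$ is not constant almost everywhere. By Definition~\ref{def:diffuse} and Lemma~\ref{lem:image}, the law of $Z_n=h_n/f_{\alpha^*\beta_n}$ under $f_{a\beta_n}\,d\nu$ converges in total variation to a law with a density $\rho$.

The next belief is almost surely $\chi(\varepsilon_nZ_n)$, where
\[
\chi(t)=T\Bigl(\frac{p}{1+(1-p)t}\Bigr),\qquad t>-1.
\]
Let $e(t)=|v(\chi(t))-v(T(p))|$ for $t>-1$, and $e(t)=0$ otherwise. The map $\chi$ is a diffeomorphism near zero, and $\chi(0)=T(p)$ is a Lebesgue point of $v$. Hence $\int_{-R}^Re(\varepsilon_nz)\,dz\to0$ for every $R$. Since $0\le e\le1$, it follows that $\int e(\varepsilon_nz)\rho(z)\,dz\to0$. By convergence in total variation, the expectation of $e(\varepsilon_nZ_n)$ also tends to zero.
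\end{proof}

\paragraph{Step 2: Equilibria away from pooling.} Let $P^*$ be the set of beliefs $p$ at which some pooling profile is a static equilibrium, meaning that $\alpha$ is supported on maximizers of $u_a(p,\sigma)$ and $\beta$ on maximizers of $W_b(p,\sigma)$. The set of such pairs $(p,\sigma)$ is closed in $(0,1)\times\Sigma$. By (c), $P^*$ is Borel and there is a Borel choice $\sigma^*(p)$ of such a profile. Let $u^*(p)=\max_au_a(p,\sigma^*(p))$ and $P=(0,1)\setminus P^*$.

Let $g(p,v,\sigma)=\sum_a\alpha_aU_a(p,v,\sigma)$, which we call the payoff of $\sigma$. Let $F(p,v,\sigma)=(\alpha',\beta')$ be Nash's map:
\[
\alpha'_a=\frac{\alpha_a+(U_a-g)^+}{1+\sum_{\tilde a}(U_{\tilde a}-g)^+},
\]
with $\beta'$ defined in the same way from the $W_b$. Its fixed points are exactly the one-period equilibria. Indeed, if some $U_a$ exceeds $g$, then an action in the support of $\alpha$ with payoff at most $g$ loses probability, and the same holds for $\beta$. By Lemma~\ref{lem:continuity}(i), $F$ and $g$ are continuous on $(0,1)\times K\times\Sigma^\circ$.

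\begin{lemma}\label{lem:start}
Fix $v\in K$. For almost every $p\in P$, there is $n$ such that $F(p,v,\cdot)$ has no fixed point on $\partial O_n$ and $\ind(F(p,v,\cdot),O_n)=1$.
\end{lemma}

\begin{proof}
Choose a Borel version of $v$ with values in $[0,1]$. For almost every $p$, $T(p)$ is a Lebesgue point. Then $F(p,v,\cdot)$ is continuous on $\Sigma$ by Lemma~\ref{lem:continuity}(ii), and has index one on $\Sigma$. On $\Sigma^*$ the continuation value does not depend on the action, so a fixed point there would be a static equilibrium. For $p\in P$, the compact set of fixed points therefore misses $\Sigma^*$. It lies in $O_n$ for large $n$, and (a) gives the claim.
\end{proof}

\paragraph{Step 3: An interval of equilibrium payoffs.}

\begin{lemma}\label{lem:interval}
There are functions $\underline g\le\overline g$ from $P\times K$ to $[0,1]$, Borel in $p$, such that for each $v\in K$ and almost every $p\in P$:
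\begin{enumerate}[(i)]
\item every number in $[\underline g(p,v),\overline g(p,v)]$ is the payoff of a fixed point of $F(p,v,\cdot)$ in $\Sigma^\circ$;
\item whenever $v_m\to v$ in $K$, $\liminf_m\underline g(p,v_m)\ge\underline g(p,v)$ and $\limsup_m\overline g(p,v_m)\le\overline g(p,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Shifted grids.} Enumerate the subintervals of $(0,1)$ with rational endpoints, and let $c_j(v)$ be the integral of $v$ over the $j$th one. These continuous linear functionals separate the points of $K$. Let $I_{jk}(p,v)$ be the closed interval $p+2^{-k}[\ell,\ell+1]$, where $\ell=\lfloor2^k(c_j(v)-p)\rfloor$. Define the \emph{cell}
\[
K_k(p,v)=\{v'\in K:c_j(v')\in I_{jk}(p,v)\text{ for all }j\le k\}.
\]
The cells are compact and convex, and they decrease to $\{v\}$ as $k\to\infty$. In particular, any sequence $v_k\in K_k(p,v)$ converges to $v$.

Call $p$ \emph{regular} for $v$ if no $c_j(v)-p$ is a dyadic rational. This excludes countably many $p$. If $p$ is regular for $v$, then for each $k$, every $v'$ close enough to $v$ has the same first $k$ cells as $v$.

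\emph{Certificates.} Fix $p$. For rationals $s<t$, call the triple $(n,s,t)$ \emph{admissible} at $v'$ if $F(p,v',\cdot)$ has no fixed point on $\partial O_n$, and none in $O_n$ with payoff $s$ or $t$. Its index is then
\[
\ind\bigl(F(p,v',\cdot),D\bigr),\qquad D=\{\sigma\in O_n:s<g(p,v',\sigma)<t\}.
\]
Admissibility is an open condition on $(p,v')$, by compactness of $\overline O_n$. The index is locally constant in $(p,v')$. To see this, choose an open set $D'$ that contains the fixed points in $D$ and has closure in $D$. After a small change in $(p,v')$, the new set $D$ still contains $\overline{D'}$, and all fixed points in it still lie in $D'$. Both indices can thus be computed on $D'$, where they agree by (a).

Call a triple \emph{certified at level $k$} if it is admissible at every $v'\in K_k(p,v)$ and its index is nonzero. The cell is connected, so the index is the same at all these $v'$. Certification therefore depends on $v$ only through the cell. A triple certified at one level is certified at all later levels.

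For fixed $v$, the set of $p$ at which a given triple is certified at level $k$ is Borel. Indeed, admissibility fails somewhere in the cell exactly when
\[
|F(p,v',\sigma)-\sigma|+\min\bigl\{\dist(\sigma,\partial O_n),|g-s|,|g-t|\bigr\}+\sum_{j\le k}\dist\bigl(c_j(v'),I_{jk}(p,v)\bigr)
\]
has infimum zero over $(v',\sigma)\in K\times\overline O_n$, where $g=g(p,v',\sigma)$. This expression is Borel in $p$ and continuous in $(v',\sigma)$, so its infimum is Borel. The index at $v$ is locally constant in $p$ where it is defined.

\emph{Bisection.} Fix an enumeration of the pairs $(n,k)$, and a sequence $(q_i)$ in which every rational appears infinitely often. Take the first pair $(n,k)$ for which $(n,-1,2)$ is certified at level $k$. By Lemma~\ref{lem:start} and openness of admissibility, such a pair exists for almost every $p\in P$. If there is none, set $\underline g=0$ and $\overline g=1$.

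Otherwise, start from $(s,t)=(-1,2)$ and proceed through the levels $i=k+1,k+2,\dots$. If $s<q_i<t$ and $(n,s,q_i)$ is certified at level $i$, replace $t$ by $q_i$. Failing that, if $s<q_i<t$ and $(n,q_i,t)$ is certified at level $i$, replace $s$ by $q_i$. In all other cases change nothing. Let $(s_i,t_i)$ be the result, so that $(n,s_i,t_i)$ is certified at level $i$. Define
\[
\underline g(p,v)=\lim_is_i,\qquad\overline g(p,v)=\lim_it_i.
\]
These monotone limits are Borel in $p$.

\emph{Part (i).} Let $C\subset[0,1]$ be the compact set of payoffs of fixed points of $F(p,v,\cdot)$ in $\overline O_n$. Each interval $(s_i,t_i)$ meets $C$, because its index is nonzero. This proves (i) if $\underline g=\overline g$.

Otherwise, let $q$ be a rational with $\underline g<q<\overline g$. At the infinitely many levels $i>k$ with $q_i=q$, no replacement was made. Suppose that, at such a level, no $v'\in K_i(p,v)$ had a fixed point in $\overline O_n$ with payoff $q$. Then both halves of the current interval would be admissible throughout the cell. Their indices would add to a nonzero number, so one half would be certified and a replacement would be made. Hence there are $v_i\in K_i(p,v)$ and $\sigma_i\in\overline O_n$ with $F(p,v_i,\sigma_i)=\sigma_i$ and $g(p,v_i,\sigma_i)=q$. Since $v_i\to v$, a limit point of the $\sigma_i$ shows that $q\in C$. As $C$ is closed, $[\underline g,\overline g]\subset C$. In both cases the limits lie in $[0,1]$.

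\emph{Part (ii).} Let $p$ be regular for $v$, and suppose the starting pair exists. For each $i$, the choice of that pair and the steps up to level $i$ involve finitely many cells. They are therefore the same for $v_m$ as for $v$ once $m$ is large. For such $m$, $s_i\le\underline g(p,v_m)\le\overline g(p,v_m)\le t_i$. Let $m\to\infty$ and then $i\to\infty$.
\end{proof}

\paragraph{Step 4: The fixed point.} For $v\in K$, let $\Gamma(v)$ be the set of $\tilde v\in K$ such that
\begin{align*}
\underline g(p,v)\le\tilde v(p)&\le\overline g(p,v)&&\text{for almost every }p\in P,\\
\tilde v(p)&=(1-\delta)u^*(p)+\delta v(T(p))&&\text{for almost every }p\in P^*.
\end{align*}
This set is nonempty and convex. To check that the graph is closed, let $v_m\to v$ and $\tilde v_m\to\tilde v$, with $\tilde v_m\in\Gamma(v_m)$. For every Borel $E\subset P$, Fatou's lemma and Lemma~\ref{lem:interval}(ii) give
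\[
\int_E\tilde v=\lim_m\int_E\tilde v_m\ge\int_E\liminf_m\underline g(p,v_m)\,dp\ge\int_E\underline g(p,v)\,dp.
\]
So $\tilde v\ge\underline g(\cdot,v)$ almost everywhere on $P$. The upper bound follows in the same way. The equation on $P^*$ passes to the limit because $v\mapsto v\circ T$ is weak-star continuous, by the affine change of variables \eqref{eq:T}. By (b), there is $V\in\Gamma(V)$. Fix a Borel version of it with values in $[0,1]$.

The set
\[
\{(p,\sigma)\in P\times\Sigma^\circ:F(p,V,\sigma)=\sigma,\ g(p,V,\sigma)=V(p)\}
\]
is Borel and has $\sigma$-compact sections. By Lemma~\ref{lem:interval}(i), its section is nonempty for almost every $p\in P$. Let $\sigma(p)$ be a Borel selection, given by (c), and put $\sigma(p)=\sigma^*(p)$ on $P^*$. Conditions (ii) and (iii) of Definition~\ref{def:markov} then hold at every $p$ outside a Borel null set $N$. Let
\[
S=(0,1)\setminus\bigcup_{j\ge0}T^{-j}(N).
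\]
This set has measure one, and $T(S)\subset S$. From $p\in S\cap P$, the next belief has a density by Lemma~\ref{lem:continuity}(i), so it lies in $S$ almost surely. From $p\in S\cap P^*$, it is almost surely $T(p)\in S$. Because the signal densities are positive, condition (i) follows. \qed

\section{Proofs for Section~\ref{sec:extensions}}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
For part (i), the conditions of Definition~\ref{def:markov} involve the signal only through $\Lambda$, so we may take $\Lambda$ to be the signal. Let $Y=(0,\infty)$, let $\nu$ be the law of $\Lambda$ under $H$, and let $f_H(y)=1$ and $f_L(y)=y$. A ratio of two affine functions with positive denominator is either constant or has a derivative that never vanishes. So signals are diffuse. For part (ii), each density is a finite mixture of Gaussian densities, and is therefore positive and real-analytic on $\R$. In both cases Theorem~\ref{thm:existence} applies.
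\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
This is the statement proved in Appendix~\ref{app:existence}.
\end{proof}

\end{appendices}

\end{document}
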